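\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\trans}{\rightsquigarrow}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title[Unique continuation and asymmetric competition]{Failure of unique continuation in segregated reaction-diffusion systems with asymmetric competition}
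\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the differential inequalities that govern the segregated limits, as $\beta\to+\infty$, of
\[
-\Delta u_i=V(\bx)u_i-\beta u_i\sum_{j\ne i}a_{ij}u_j\qquad\text{in }\Omega\subset\R^d .
\]
If a rescaling of the densities makes the coefficients $a_{ij}>0$ symmetric, their solutions are known to have the unique continuation property and a singular set of codimension at least two. We prove that, in every dimension $d\ge3$, both properties fail for all other coefficients: for a suitable smooth and arbitrarily small $V$, there is a nontrivial solution that vanishes in a half-space. It is built from multivalued harmonic functions, branching along lines around which the interfaces spiral.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nodal set of strongly competing populations in three or more space dimensions, when the competition is not symmetric. The model is the Lotka--Volterra system
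\begin{equation}\label{eq:beta}
-\Delta u_i=V(\bx)u_i-\beta u_i\sum_{j\ne i}a_{ij}u_j\qquad\text{in }\Omega\subset\R^d,\quad i=1,\dots,K,
\end{equation}
for $K\ge3$ nonnegative densities, with a smooth growth rate $V$ and constants $a_{ij}>0$. As $\beta\to+\infty$, bounded families of solutions accumulate at profiles $U=(u_1,\dots,u_K)$ which satisfy, in the sense of distributions,
\begin{equation}\label{eq:S}
\begin{cases}
u_i\ge0,\qquad u_iu_j=0\quad\text{for }i\ne j,\\
-\Delta u_i\le Vu_i,\\
-\Delta\widehat u_i\ge V\widehat u_i,
\end{cases}
\qquad\text{where }\ \widehat u_i=u_i-\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}u_j
\end{equation}
(see \cite{CTV}). We write $\Scal_V(\Omega)$ for the class of continuous $H^1_\loc$ solutions of \eqref{eq:S}. The \emph{singular set} of $U$ is the part of the nodal set $\{U=0\}$ near which the nodal set is not a $C^1$ hypersurface. The asymmetry of the competition is measured by the numbers
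\[
\alpha_{ijk}=\frac1{2\pi}\ln\left(\frac{a_{ij}}{a_{ji}}\cdot\frac{a_{jk}}{a_{kj}}\cdot\frac{a_{ki}}{a_{ik}}\right),\qquad i,j,k\text{ distinct}.
\]

The symmetric case $a_{ij}=a_{ji}$ is well understood, by work of Caffarelli, Karakhanyan and Lin \cite{CKL}, Wang and Zhang \cite{WZ}, and Tavares and Terracini \cite{TT}. In particular, the following holds for every smooth $V$ and in every dimension \cite[Thm.~1.1, Sects.~2 and 8]{TT}: if $\Omega$ is connected and $U\in\Scal_V(\Omega)$ is nontrivial, then $U$ vanishes to finite order at each of its zeros, and its singular set has Hausdorff dimension at most $d-2$. The proof rests on Almgren's monotonicity formula.

That formula is lost in the asymmetric case. Nevertheless, Terracini, Verzini and Zilio \cite{TVZ} obtained a complete description in simply connected planar domains, for $V=0$ and nondegenerate boundary data. There are finitely many singular points, the vanishing order at each of them is finite, and the interfaces reach them along logarithmic spirals. In the introduction of \cite{TVZ} they ask whether these analogies with harmonic functions persist in dimension higher than two. Later work on asymmetric systems concerns rotating waves in the disk \cite{STVZ} and on the circle \cite{SVZ}, uniform regularity estimates \cite{Zh}, and one-dimensional or radial profiles \cite{LT}. To our knowledge, neither unique continuation nor the size of the singular set had been decided for $d\ge3$.

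We show that the symmetric theory does not survive any asymmetry, however weak.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $K\ge3$, and assume that $\alpha_{ijk}\neq0$ for some $i,j,k$. For every $m\in\N$ and $\eps>0$ there exist $V\in C^\infty(\R^d)$, with $\|V\|_{C^m(\R^d)}\le\eps$, and $U\in\Scal_V(\R^d)$ such that:
\begin{enumerate}
\item $U\equiv0$ in $\{x_d\ge0\}$, while the set $\mathcal N=\{U=0\}\cap\{x_d<0\}$ has empty interior;
\item $|U(\bx)|=O(|x_d|^k)$ as $x_d\to0$, for every $k$;
\item $\mathcal N$ has infinite $(d-1)$-dimensional measure in every ball centered on $\{x_d=0\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\ge3$ and $K\ge3$. Each of the following statements holds for all connected $\Omega\subset\R^d$, all $V\in C^\infty(\Omega)$ and all nontrivial $U\in\Scal_V(\Omega)$ if, and only if, all the numbers $\alpha_{ijk}$ vanish:
\begin{enumerate}
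\item $U$ does not vanish on any open set;
\item $U$ does not vanish to infinite order at any point;
\item the singular set of $U$ has Hausdorff dimension at most $d-2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:reflection}
The function $U(x_1,\dots,x_{d-1},-|x_d|)$ also solves \eqref{eq:S} with a smooth potential. Its nodal set has empty interior, and its singular set contains a hyperplane.
\end{remark}

\begin{remark}
The reaction term can be traded for a metric. For $\eps$ small, the solution of $-\Delta\phi=V\phi$ in the unit ball with boundary value $1$ is positive, and $\operatorname{div}(\phi^2\nabla(u/\phi))=\phi(\Delta u+Vu)$. Hence $U/\phi$ solves \eqref{eq:S} with no reaction, for the Laplace--Beltrami operator of the smooth metric $\phi^{4/(d-2)}|d\bx|^2$. This metric is as close to the Euclidean one as we wish.
\end{remark}

\begin{remark}
Two questions are left open. Our potential is not identically zero, so the case of the Euclidean Laplacian with $V\equiv0$ is not decided here. Moreover, Theorem \ref{thm:main} is a statement about the limit system \eqref{eq:S}, like the results of \cite{TT,TVZ} quoted above. We do not prove that our particular solution is a limit of solutions of \eqref{eq:beta}.
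\end{remark}

We now describe the construction. Its basis is the correspondence introduced in \cite{TVZ} and turned into a method of building solutions by Salort, Terracini, Verzini and Zilio \cite{STVZ}. A weighted alternating sum of the densities, lifted to the universal covering of the complement of a singular point, solves a linear equation, and one turn around the point multiplies it by a real constant. Conversely, a solution of the linear equation with the right monodromy and the right nodal set descends to a segregated profile. In \cite{STVZ} there is one singular point; we shall use infinitely many singular lines in $\R^3$. The correspondence is set up in Section \ref{sec:cover}.

The simplest solutions obtained in this way are stacks of parallel layers, each occupied by one species, which decay exponentially in a variable $t$. Our aim is to join such a stack, as $t$ increases, to a copy of itself with at least twice the frequency, paying only a tiny potential. Iteration then reaches infinite frequency at a finite value of $t$. This scheme, and the practice of switching a mode on or off where another mode dominates it, come from the counterexamples of Pli\'s \cite{Pl}, Miller \cite{Mi} and Meshkov \cite{Me} for linear equations; see \cite{KLP} for a recent account. For a linear equation the scheme can destroy unique continuation only if the coefficients are rough. Here their role is taken over by the monodromy.

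The decisive step is in Section \ref{sec:pump}. We let a harmonic function of two variables emit new layers from a slit, and we hide the slit under a narrow beam that oscillates in the third variable. The beam must dominate near the slit and be negligible beyond both of its ends. This is made possible by two pairs of spirals. The spirals absorb some layers, but the slit can emit arbitrarily many more. The other two steps distribute the species among the layers as the spirals require, and each of them loses only a fixed factor in frequency. In Section \ref{sec:triple} we pass from a standard periodic arrangement to an arbitrary one, and in Section \ref{sec:turn} we recover the standard arrangement. Section \ref{sec:end} contains the iteration.

\section{A linear problem on the covering}\label{sec:cover}

It suffices to prove Theorem \ref{thm:main} for $d=K=3$. Indeed, we can add dummy variables, and we can add densities $u_l\equiv0$, for which $\widehat u_l$ is a negative combination of subsolutions. We index the three species by $\Z/3\Z$ and set
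\[
\alpha=\alpha_{012}\ne0,\qquad q=e^{2\pi\alpha/3}.
\]
There are constants $c_i>0$ with $c_{i+1}/c_i=q\,a_{(i+1)i}/a_{i(i+1)}$. Replacing $u_i$ by $u_i/c_i$, we may assume that
\[
\widehat u_i=u_i-q\,u_{i+1}-q^{-1}u_{i-1}.
\]
Points of $\R^3$ are denoted by $(x,y,t)$, and we write
\[
z=x+it,\qquad w=e^{iz}.
\]
Thus $t\to-\infty$ corresponds to $w=\infty$, and $t\to+\infty$ to $w=0$.

\begin{definition}
Let $v$ be a smooth solution of $-\Delta v=Vv$ that does not vanish on any open set. A \emph{height} for $v$ is a function $H\colon\{v\ne0\}\to\Z$ which is locally constant, is bounded near each zero of $v$, and jumps by $\pm1$ across $\{v=0,\ \nabla v\neq0\}$. The triple $U$ \emph{generated} by $(v,H)$ is
\[
u_i=q^{-H}|v|\quad\text{where }H\equiv i\pmod3,\qquad u_i=0\quad\text{elsewhere}.
\]
We allow $v$ and $H$ to be multivalued, that is, defined on a covering, as long as $U$ is single-valued.
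\end{definition}

A \emph{word} is a cyclic sequence $W$ of $\ell\ge2$ letters $\pm1$ whose sum is a multiple $3h$ of three. It is \emph{balanced} if $h=0$. We associate with it the exponent
\[
\nu=\nu(W)=\frac\ell2-ih\alpha .
\]
The multivalued harmonic function $v=\imag\zeta^\nu$ has $\ell$ nodal curves issuing from $\zeta=0$. Let $H$ jump across them, counterclockwise, by the letters of $W$. One turn multiplies $v$ by $e^{2\pi i\nu}=(-1)^\ell q^{3h}$ and adds $3h$ to $H$. Hence the generated triple is single-valued, and we call it a \emph{spiral}. For $\zeta=re^{i\vartheta}$ we have
\[
|\zeta^\nu|=r^{\ell/2}e^{h\alpha\vartheta},\qquad H=\frac{3h}{\pi\ell}\Big(\frac\ell2\vartheta-h\alpha\ln r\Big)+O(1),
\]
and therefore, as in \cite{TVZ},
\begin{equation}\label{eq:decay}
q^{-H}|\zeta^\nu|\asymp r^{\frac\ell2+\frac{2h^2\alpha^2}{\ell}} .
\end{equation}

The next statement is the analogue of \cite[Prop.~2.1]{STVZ} that we need.

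\begin{proposition}\label{prop:descend}
Let $U$ be defined in $\R^3$ and let $V$ be smooth. Assume that $U$ is locally generated by pairs $(v,H)$ outside a locally finite family of lines parallel to the $y$-axis. Assume also that, near each of these lines, $U$ is a spiral in a holomorphic coordinate $\zeta(z)$. Then $U\in\Scal_V(\R^3)$.
\end{proposition}

\begin{proof}
The triple $U$ is segregated, and it is continuous by \eqref{eq:decay}. Let $Z$ be the closed set formed by the lines and by the points where $v=|\nabla v|=0$. Near a point outside $Z$ there is an index $i$ such that, after multiplying $v$ by a constant,
\[
u_i=v^+,\qquad qu_{i+1}=v^-,\qquad u_{i-1}=0 .
\]
Then all components are subsolutions, $\widehat u_i=v$, $\widehat u_{i+1}=-v/q$, and $\widehat u_{i-1}$ is a negative combination of subsolutions. So \eqref{eq:S} holds outside $Z$.

At a point where $v=|\nabla v|=0$, the function $v$ vanishes to a finite order $k\ge2$, and its leading Taylor polynomial is harmonic. Some derivative of order $k-2$ thus has a nonzero traceless Hessian, whose rank is at least two. Hence the point is a common zero of two derivatives of $v$ with independent gradients. It follows that $Z$ is contained in countably many smooth curves, and Lemma \ref{lem:removable} applies to each $u_i$ and $-\widehat u_i$.
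\end{proof}

Taking $\zeta=w$ in the spiral of $W$, we obtain the \emph{plane wave} $U_W\in\Scal_0(\R^3)$. It is generated by $\imag e^{i\nu(W)z}$, it is $2\pi$-periodic in $x$, and its nodal set consists of parallel planes. A \emph{copy} of $U_W$ is its image under isometries of the $(x,y)$-plane, multiplication by positive constants and cyclic permutations of the species. A translation parallel to the nodal planes multiplies $U_W$ by a constant, so the $t$-translates of a copy are again copies.

From now on $N$ is a large integer, and all words have length at most $CN$. The positive constants $C,c,C_k$ may depend on $\alpha$ and on parameters fixed before $N$. They never depend on $N$ or on the words. Given a positive function $\omega$, we write
\[
f\ll\omega\qquad\text{if}\qquad|D^kf|\le C_ke^{-c\sqrt N}\omega\quad\text{for every }k\ge0,
\]
with $c$ independent of $k$. Factors $N^{C_k}$ do not affect this relation.

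\begin{definition}\label{def:transition}
We write $W\trans W'$, and speak of a \emph{transition}, if there exist $T\le N^C$, a smooth $V\ll1$ vanishing outside $\{0\le t\le T\}$, and $U\in\Scal_V(\R^3)$ such that:
\begin{itemize}
\item $U$ is a copy of $U_W$ for $t\le0$, and a copy of $U_{W'}$ for $t\ge T$;
\item $U$ is bounded in $\{t\ge0\}$, and its nodal set has empty interior.
\end{itemize}
\end{definition}

The operations that define copies preserve this notion. Hence transitions can be concatenated: a chain of at most $N^C$ transitions, with uniform constants, is a transition.

We shall glue harmonic functions by means of cut-off functions. The resulting error need not vanish on the nodal set, and the next lemma corrects this.

\begin{lemma}\label{lem:correct}
Let $v_0$ be harmonic in an open set, with
\[
|D^kv_0|\le C_kN^{k}\omega\quad(k\ge0),\qquad|v_0|+|\nabla v_0|\ge c\,\omega ,
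\]
and let $v-v_0\ll\omega$. For $N$ large there are smooth $\tilde v$ and $V\ll1$ such that $-\Delta\tilde v=V\tilde v$, and $\tilde v$ is the product of $v$ and a function with values in $[1/2,2]$. Moreover $\tilde v=v$ and $V=0$ outside the support of $\Delta v$.
\end{lemma}

\begin{proof}
Set
\[
\psi=-\frac{\Delta v}{2(v^2+|\nabla v|^2)},\qquad\tilde v=v+\psi v^2 .
\]
Since $\Delta v\ll\omega$ and $v^2+|\nabla v|^2\ge c\,\omega^2$, we have $\psi\ll1/\omega$ and $\psi v\ll1$. Using $\Delta v+2\psi|\nabla v|^2=-2\psi v^2$, we compute
\[
\Delta\tilde v=v\left[-2\psi v+v\Delta\psi+4\nabla\psi\cdot\nabla v+2\psi\Delta v\right].
\]
The bracket is $\ll1$, and $-V$ is its quotient by $1+\psi v$.
\end{proof}

In particular, to obtain a transition it is enough to approach plane waves at the two ends.

\begin{lemma}\label{lem:ends}
Let $U$ and $V\ll1$ be as in Proposition \ref{prop:descend}, with $U$ $2\pi$-periodic in $x$ and $y$, and $V=0$ for $|t|\ge T_0$, where $T_0\le N^C$. Assume that in $\{t\le-T_0\}$ the triple $U$ is generated by a pair $(v,H)$ such that
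\begin{equation}\label{eq:asymptotic}
|v-\imag f|\le e^{-N}|f|,\qquad f=\kappa e^{i\nu(W)z},\quad\kappa\in\C\setminus\{0\},
\end{equation}
and that the jumps of $H$, for increasing $x$, repeat the word $W$. Assume the same in $\{t\ge T_0\}$ for a word $W'$, possibly after exchanging $x$ and $y$. Then $W\trans W'$ for $N$ large.
\end{lemma}

\begin{proof}
We treat the first end. Since $1\le\real\nu\le|\nu|\le CN$, the modulus $|f|$ varies by a bounded factor on balls of radius $1/N$. Interior estimates give $v-\imag f\ll|f|$ for $t\le-T_0-1$. Let $\chi(t)$ be a cut-off function, equal to $0$ for $t\le-T_0-3$ and to $1$ for $t\ge-T_0-2$. We replace $v$ by $\imag f+\chi(v-\imag f)$ and apply Lemma \ref{lem:correct} with $v_0=\imag f$ and $\omega=|f|$; note that $|\nabla v_0|=|\nu f|$.

The quotient of the new function by $|f|$ is $C^1$-close to $\sin(\arg f)$, and $\partial_x\arg f=\real\nu$. Its nodal set therefore consists of regular graphs over the $(y,t)$-plane, one near each nodal plane of $\imag f$. We keep the values of $H$ between consecutive graphs. The generated triple is a copy of $U_W$ where $\chi=0$, it is bounded in the gluing region by \eqref{eq:decay}, and Proposition \ref{prop:descend} applies to it.
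\end{proof}

Two families of balanced words will play a special role:
\[
E_r=(++--)^r,\qquad\qquad Z_M=(-+)^{M/2}(+-)^{M/2}\quad(M\text{ even}).
\]
In both, one species occupies every second layer. In $E_r$ the other two species take turns in the remaining layers, while in $Z_M$ each of them keeps to one half of the period.

\section{Solutions with one triple line}\label{sec:triple}

We show here that every word can be reached from a word $E_r$ at most four times as long.

\begin{proposition}\label{prop:rewrite}
For $N$ large and every word $W$ of length $\ell\ge3$, there is $r\le\ell$ such that $E_r\trans W$.
\end{proposition}

The proof removes one layer at a time.

\begin{lemma}\label{lem:triple}
Let $W'$ have length $\ell\ge3$, and let $W$ be obtained from $W'$ by replacing one letter $-\sigma$ with the two letters $\sigma\sigma$. Then $W\trans W'$ for $N$ large.
\end{lemma}

\begin{proof}
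Let $\nu=\nu(W')$ and $\mu=\frac32-i\sigma\alpha$, so that $\tilde\nu:=\nu(W)=\nu+\mu-1$. Define
\[
F(w)=\kappa\int_0^w\xi^{\nu-1}(1-\xi)^{\mu-1}\,d\xi,\qquad v=\imag F,
\]
starting from the principal determinations on $(0,1)$, where $|\kappa|=1$ is chosen so that $F(1)$ is real. In suitable local coordinates, $F=\zeta^\nu$ at $w=0$ and $F-F(1)=\zeta^\mu$ at $w=1$. Turns around these points multiply $v$ by the real numbers $e^{2\pi i\nu}$ and $e^{2\pi i\mu}$. The nodal set of $v$ is thus well defined in $\C\setminus\{0,1\}$, and it is regular because $F'\neq0$.

\textbf{Step 1. The two ends.} For $|w|\le1/2$,
\[
F(w)=\kappa w^\nu\int_0^1s^{\nu-1}(1-sw)^{\mu-1}\,ds=\frac\kappa\nu\, w^\nu\big(1+O(N|w|)\big).
\]
For $|w|\ge2$ and $0\le\arg w\le2\pi$, continuation through the upper half-plane gives $F'=\kappa'w^{\tilde\nu-1}(1+O(1/|w|))$, with $c\le|\kappa'|\le C$, and $|F|\le e^{CN}$ on $|w|=2$. We integrate along rays. Since $\real\tilde\nu\ge2$, and since $|w^{\tilde\nu}|$ and $|w|^{\real\tilde\nu}$ agree up to a factor $e^{CN}$, we obtain
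\[
F(w)=\frac{\kappa'}{\tilde\nu}\,w^{\tilde\nu}\big(1+O(e^{CN}/|w|)\big).
\]
A turn around both points multiplies $v$ and $w^{\tilde\nu}$ by the same real number. Hence \eqref{eq:asymptotic} holds at both ends with $T_0\le CN$. In particular, the nodal set has $\ell+1$ ends at infinity.

\textbf{Step 2. The nodal graph.} The nodal set, together with $0$ and $1$, is a planar graph with finitely many edges and two vertices, of degrees $\ell$ and $3$. We claim that it contains no Jordan curve. Otherwise, take one with minimal interior. As there are no vertices of degree one, this interior does not meet the graph. A determination of $v$ there is harmonic, nonzero, and tends to zero at the boundary, by \eqref{eq:decay} at the vertices. This contradicts the maximum principle.

Consequently there are no loops, and at most one edge joins $0$ to $1$. All other edges issuing from the vertices go to infinity, where only $\ell+1$ ends are available. So exactly one edge joins $0$ to $1$, and the remaining edges are $\ell-1$ from $0$ to $\infty$ and two from $1$ to $\infty$. By planarity, the last two are consecutive at infinity.

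\textbf{Step 3. The height.} Around $0$ we assign the jumps according to $W'$, with the letter $-\sigma$ on the edge that ends at $1$. To each of the two edges from $1$ to $\infty$ we assign the jump $\sigma$, in the counterclockwise direction on a large circle. The word read at infinity is then $W$. The jumps around $1$ add up to $2\sigma-(-\sigma)=3\sigma$, as the exponent $\mu$ requires. Thus the generated triple is single-valued in $w$, and it is a spiral near $w=1$. We conclude by Lemma \ref{lem:ends}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rewrite}]
Describe $W$ by the cyclic list of the species in its $\ell$ layers. Replacing $-\sigma$ with $\sigma\sigma$ amounts to inserting the third species between two neighbors. First insert $1$ between any neighbors $0$ and $2$. Now every second entry is $1$, and there are at most $\ell$ other entries. Next, wherever $0,1,0$ occurs, change it by two insertions into $0,1,2,1,0$, and treat $2,1,2$ likewise. After at most $3\ell$ insertions in all we reach the list $(0,1,2,1)^r$, that is, the word $E_r$, with $r\le\ell$. We concatenate the transitions of Lemma \ref{lem:triple} in the reverse order.
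\end{proof}

\section{Increasing the number of nodal zones}\label{sec:pump}

This is the only section in which the assumption $\alpha\ne0$ is used. Its main result is that $Z_M$ can be reached from a much shorter word.

\begin{proposition}\label{prop:gain}
Fix $\delta\in(0,1)$. For $N$ large and $M$ even, $N\le M\le CN$, there is a word $W$, of length between $3$ and $2\delta M$, such that $W\trans Z_M$.
\end{proposition}

We begin with the function that describes the slit and the four spirals. Let
\[
J=\{x=0,\ |t|\le1\},\qquad\text{that is,}\qquad J=[e^{-1},e]\ \text{ in the variable }w .
\]
For $a$ in the complement of $J$ in the Riemann sphere, let $b_a(w)$ be a conformal map of this complement onto the unit disk, with $b_a(a)=0$. Then $-\ln|b_a|$ is the Green function with pole $a$. So $|b_a(w)|=|b_w(a)|$, and $|b_a|$ extends continuously by $1$ to $J$.

Given $\Lambda\in\N$, $\tau>1$ and a small $s>0$, we set $w_\pm=e^{2\pi is\mp\tau}$ and
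\begin{equation}\label{eq:Phi}
\Phi=b_0^\Lambda\prod_\pm\big(b_{w_\pm}b_{\overline w_\pm}\big)^3\left(\frac{w-w_\pm}{w-\overline w_\pm}\right)^{\pm2i|\alpha|}.
\end{equation}
The four branch points lie on the lines $x=\pm2\pi s$, at $t=\pm\tau$. In the strip $|x|<2\pi s$ we use the determinations of the powers which are principal on $J$. There $\Phi$ is single-valued outside $J$, and
\[
p=\ln|\Phi|
\]
is continuous across $J$.

\begin{lemma}\label{lem:Phi}
For every $\Lambda\in\N$ there are $1<\tau<\tau'<3/2$ and $s_*\in(0,1/8)$ such that, for $0<s\le s_*$,
\[
p<|\alpha|\quad\text{on }J,\qquad\qquad p>9|\alpha|\quad\text{at }z=\pm i\tau' .
\]
\end{lemma}

\begin{proof}
Choose $\tau'$ so close to $1$ that $\Lambda\ln|b_0|>-|\alpha|$ at $z=\pm i\tau'$. As $\tau\to1$ and $s\to0$, the branch points tend to $J$. By the symmetry of the Green function we can fix $\tau\in(1,\tau')$ such that, for small $s$, the four cubed factors contribute more than $-|\alpha|$ to $p$ at $z=\pm i\tau'$.

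The remaining contribution is $\sum_\pm\mp2|\alpha|\theta_\pm$, where $\theta_\pm=\arg\frac{w-w_\pm}{w-\overline w_\pm}$. For real $w>0$, $\theta_\pm$ equals $2\arg(w-w_\pm)$ up to a constant. As $s\to0$, it converges to the step function which vanishes on $J$ and increases by $2\pi$ at $w=e^{\mp\tau}$, locally uniformly away from that point. Hence this contribution tends to $0$ uniformly on $J$, and to $4\pi|\alpha|$ at both points $w=e^{\mp\tau'}$. Since $4\pi-2>9$, the lemma follows.
\end{proof}

In what follows $B=\lfloor\sqrt N\rfloor$. The letters of a word of length $\ell$ are indexed by $j\in\Z/\ell\Z$, and $|j|$ is the distance from $0$.

\begin{lemma}\label{lem:pump}
Fix $\Lambda\in\N$, $0<s\le s_*$ and $0<\eta<s/2$. Let $N$ be large, and let $W'$ be a balanced word of length $\ell\ge cN$ whose letters alternate for $|j|\le\eta\ell$. Then $W\trans W'$ for a balanced word $W$, obtained from $W'$ by
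\begin{itemize}
\item deleting $(2\Lambda+24)B$ consecutive letters in $|j|\le\eta\ell$, and
\item inserting $24B$ letters at places with $(s-\eta)\ell\le|j|\le(s+\eta)\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $W'$ is balanced, $n=\ell/2-\Lambda B$ is an integer. Let
\[
F=e^{i\vartheta}w^n\Phi^B,\qquad\vartheta\in\R .
\]
At each branch point $F=\zeta^\nu$ in a local coordinate, where $\nu=3B-ih\alpha$ and $h=\pm2B$. Conjugate points have opposite values of $h$. The monodromy factors $e^{2\pi i\nu}$ are positive, so $\nabla\ln|F|$ is single-valued and $\arg F$ is well defined modulo $2\pi$. For some nonzero constants $\kappa,\kappa'$,
\begin{equation}\label{eq:Fends}
F=\kappa w^n\big(1+O(B/|w|)\big)\quad\text{for }t\le-N,\qquad
F=\kappa'w^{\ell/2}\big(1+O(B|w|)\big)\quad\text{for }t\ge N .
\end{equation}
In particular, the meromorphic function $F'/F$ has finitely many zeros in $\pi\eta\le|x|\le\pi$. We fix $\vartheta$ so that $\imag F\ne0$ at all of them.

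\textbf{Step 1. Two channels.} Consider a closed strip $x_1\le x\le x_2$ that avoids the lines $x=0$ and $x=\pm2\pi s$. There $\arg\Phi$ and $\nabla\ln\Phi$ are bounded, so that
\begin{equation}\label{eq:straight}
\arg F=nx+O(B),\qquad\partial_x\arg F=n+O(B).
\end{equation}
Thus, away from those lines, the nodal curves of $\imag F$ are graphs over the whole $t$-axis, with oscillation $O(B/N)$ and mutual distance $O(1/N)$. We choose two of them, $\Gamma_\pm$, close to $x=\pm3\pi\eta/2$. They divide the cylinder $\C/2\pi\Z$ into a central channel $D_0$, which contains $J$, and a lateral channel $D_1$, which contains the branch points.

The nodal set has $\ell$ ends at $t=+\infty$. We number them so that the $j$-th lies at $x=2\pi j/\ell+O(1/N)$, and we attach to it the $j$-th letter of $W'$.

\textbf{Step 2. The lateral channel.} In $D_1$ we take $v=\imag F$. By the choice of $\vartheta$, its nodal set is regular outside the branch points, and it has finitely many ends. The field $\nabla\ln|F|$ is nonzero and tangent along it, and we orient it in the direction of decreasing $|F|$.

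There are no closed nodal curves. Indeed, $\arg F$ is constant along such a curve, whereas each enclosed branch point would make it vary by $6\pi B$. So no branch point is enclosed, and $\ln|F|$ is single-valued and strictly monotone along a closed curve, which is absurd.

Every nodal curve therefore has an initial end and a final end. The ends at $t=+\infty$ are final, by \eqref{eq:Fends}, and so are the $6B$ ends at each branch point, by \eqref{eq:decay}. The ends at $t=-\infty$ are initial. Hence the nodal set in $D_1$ consists of disjoint curves that start at $t=-\infty$. Exactly $24B$ of them stop at a branch point, and the others reach $t=+\infty$. The former cannot cross the graphs given by \eqref{eq:straight} near $|x|=2\pi(s\pm\eta/2)$.

To the curves that reach $t=+\infty$, and to $\Gamma_\pm$, we assign the jumps prescribed by $W'$. To the $6B$ curves that stop at a branch point we assign the counterclockwise jump $h/|h|$. These jumps add up to $3h$, so we obtain a spiral at each branch point.

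\textbf{Step 3. The central channel.} Fix $0<\rho<\min(\pi\eta,\tau'-1)$ such that $p>8|\alpha|$ in the two squares $|x|\le\rho$, $|t\mp\tau'|\le\rho$. Let $Q=\{|x|<\rho,\ |t|<\tau'+\rho\}\subset D_0$. With $K_0$ the modified Bessel function of the second kind, define
\[
g(x,t)=e^{4|\alpha|B}\,\frac{K_0(n|z+3i|)}{K_0(3n)} .
\]
In $Q$ we have $g>0$, $\Delta g=n^2g$ and $|D^kg|\le C_kN^kg$. In particular $g\sin ny$ is harmonic. Since $K_0(r)\asymp r^{-1/2}e^{-r}$ for $r\ge1$, and $|F|=e^{-nt+Bp}$,
\begin{equation}\label{eq:ratio}
\ln\frac g{|F|}=B(4|\alpha|-p)-n\big(|z+3i|-3-t\big)+O(1),\qquad cx^2\le|z+3i|-3-t\le x^2\quad\text{in }Q .
\end{equation}

Let $\chi_1\in C_c^\infty(Q)$ be independent of $N$ and equal to $1$ for $|x|\le\rho/2$, $|t|\le\tau'$. Let $\chi_0(x,t)$ vanish within distance $N^{-1/2}$ of $J$ and equal $1$ beyond distance $2N^{-1/2}$, with $|D^k\chi_0|\le C_kN^{k/2}$. For $(x,t)\in D_0$ we set
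\[
v=\chi_0\imag F+\chi_1\,g\sin ny .
\]
This function is harmonic outside the supports of $\nabla\chi_0$ and $\nabla\chi_1$, which are disjoint.

Within distance $3N^{-1/2}$ of $J$ we have $nx^2\le C$ and $p\le2|\alpha|$, so \eqref{eq:ratio} gives $|F|\le Ce^{-2|\alpha|B}g$. By Cauchy's estimates on disks of radius $1/N$, it follows that $\chi_0\imag F\ll g$ there. Lemma \ref{lem:correct} applies with $v_0=g\sin ny$ and $\omega=g$, since $|v_0|+|\partial_yv_0|\ge g$.

Near the support of $\nabla\chi_1$, either $|x|\ge\rho/4$ or $p>8|\alpha|$. In both cases \eqref{eq:ratio} gives $g\le e^{-cB}|F|$, whence $\chi_1g\sin ny\ll|F|$. This region is at a fixed distance from $J$, so $|D^kF|\le C_kN^k|F|$ and $|\nabla\imag F|=(n+O(B))|F|$. Lemma \ref{lem:correct} applies with $v_0=\imag F$ and $\omega=|F|$.

After these two corrections, $v$ solves $-\Delta v=Vv$ for $(x,t)\in D_0$, with $V\ll1$. Outside $Q$ we have $v=\imag F$ and $V=0$. In this channel we need no information on the nodal set: we let $H$ take two consecutive values, according to the sign of $v$. Since $W'$ alternates for $|j|\le\eta\ell$, this can be done in agreement with the letters at $t=+\infty$.

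\textbf{Step 4. Conclusion.} We have defined $v$ and the jumps of $H$ everywhere. The generated triple has no monodromy around the branch points. It has none around the cylinder either, because $F$ is single-valued near $w=0$ and $W'$ is balanced. It is $2\pi$-periodic in $y$, since $n$ is an integer.

Let $W$ be the word read at $t=-\infty$. It has $2n=\ell-2\Lambda B$ letters, and it is balanced because the four values of $h$ add up to zero. By \eqref{eq:Fends} and Lemma \ref{lem:ends}, $W\trans W'$. By Step 2, the part of $W$ in $D_1$ is that of $W'$ with $24B$ letters inserted at the stated places. The part of $W$ in $\overline D_0$ is therefore shorter than that of $W'$ by $(2\Lambda+24)B$ letters. Both are alternating and begin with the same letter.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:gain}]
Let $\ell_0=2M$. Fix $\Lambda$ with $24/(2\Lambda+24)\le\delta/2$, and let $s_*$ be given by Lemma \ref{lem:Phi}. Fix an integer $k\ge1/(\delta s_*)$, and set
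\[
\eta=\frac\delta{48k},\qquad m=\lfloor4\eta\ell_0\rfloor .
\]
Cut each half of $Z_M$ into $k$ alternating blocks of nearly equal length. The \emph{core} of a block is what remains of it without its first $m$ and last $m$ letters.

Starting from $Z_M$, we apply Lemma \ref{lem:pump} repeatedly, each time passing from $W'$ to the shorter word $W$. We shall delete letters only from cores, and insert letters only outside them. So the cores remain alternating, and each keeps at least $m$ letters of its own block on either side.

Suppose that the current word has length $\ell>\delta\ell_0$ and that some core has length $\lambda\ge m$; of course $\lambda\le\ell_0/k$. Put the index $0$ at the middle of this core. For $N$ large the core contains all positions $|j|\le\eta\ell$. Let $s$ be the least multiple of $\eta$ such that $(s-\eta)\ell\ge\lambda/2+2$. Then, for $N$ large,
\[
2\eta<s\le\frac1{2k\delta}+3\eta\le s_*,\qquad(s+\eta)\ell<\frac\lambda2+2+3\eta\ell_0<\frac\lambda2+m-2 .
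\]
Thus Lemma \ref{lem:pump} applies. It deletes letters from this core, and inserts letters in the same block but outside the core. Only finitely many values of $s$ occur, so the constants are uniform.

Each step shortens the word by $2\Lambda B$, and so the process stops after at most $\ell_0$ steps. If it stops because all cores are shorter than $m$, then at most $6km\le\delta\ell_0/2$ of the original letters remain, and at most $24\ell_0/(2\Lambda+24)\le\delta\ell_0/2$ letters have been inserted. Hence, in any case, the final length lies in $(\delta\ell_0-2\Lambda B,\delta\ell_0]$. We concatenate the transitions in the reverse order.
\end{proof}

\section{Restoring the periodic arrangement}\label{sec:turn}

The last transition has no spirals. It is generated by a single harmonic function, which turns the layers by a right angle and interleaves two of the species.

\begin{proposition}\label{prop:turn}
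There is an absolute constant $L\in\N$ such that $Z_{LN}\trans E_{N/2}$ for all large $N\equiv4\pmod8$.
\end{proposition}

Species $1$ will occupy the set $\{v<0\}$. Species $0$ and $2$ will share the set $\{v>0\}$, and all we need is a surface between them on which $v<0$. Let $\varphi(y)$ be the $4\pi$-periodic function equal to $1$ on $(0,\pi)$, to $-1$ on $(2\pi,3\pi)$, and to $0$ on the rest of $[0,4\pi)$. Define
\[
\Sigma_0=\partial\{x<\pi(1+t)^+\varphi(y)\}\cap\{t\le0\}.
\]
Let $\Sigma$ be the union of $\Sigma_0$, of its image under $x\mapsto4\pi-x$, and of their translates by $8\pi\Z$ in $x$. For $t\le-1$, the set $\Sigma$ consists of the planes $x\in4\pi\Z$.

We shall use the following observation. Let $t\ge0$ and let $A,R$ be real numbers with
\begin{equation}\label{eq:R}
\Big|R+\frac1{20}e^{-2t}\cos2y\Big|\le\frac1{80}e^{-2t}.
\end{equation}
Then
\begin{equation}\label{eq:sign}
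A\sin y+R<0\qquad\text{if }\sin y=0,\quad\text{or if }A\sin y\le0\text{ and }|A|\ge\tfrac14e^{-\sqrt2t}.
\end{equation}
Indeed, $R<0$ when $|\sin y|\le1/2$. Otherwise $A\sin y\le-\frac18e^{-\sqrt2t}$, while $R\le\frac1{16}e^{-2t}$.

The next lemma prescribes the sign of a harmonic function by Runge-type approximation, an idea used systematically in \cite{EP}.

\begin{lemma}\label{lem:sheet}
There are $L\in\N$, $\kappa>0$ and a harmonic function
\[
v_1=e^{-\sqrt2t}\cos x\sin y+R(x,y,t)
\]
in $\R^3$, with periods $8\pi$ in $x$ and $4\pi$ in $y$, such that:
\begin{enumerate}
\item $R$ satisfies \eqref{eq:R} for $t\ge0$;
\item $v_1\le-ce^{-\sqrt2t}$ on $\Sigma$;
\item $v_1=-\kappa e^{-Lt}\big(\cos Lx+O(e^t)\big)$ as $t\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\mathbb T\times\R$, where $\mathbb T=\R/8\pi\Z\times\R/4\pi\Z$. Let
\[
v_0=e^{-\sqrt2t}\cos x\sin y-\tfrac1{20}e^{-2t}\cos2y,\qquad S=\Sigma\cap\{t\ge-2\}.
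\]
At each point of $\Sigma\cap\{t=0\}$ either $\sin y=0$, or $|\cos x|=1$ and $\cos x\sin y<0$. So $v_0<0$ there, by \eqref{eq:sign}. Hence $v_0+C_0t<0$ on the compact set $S$, for $C_0$ large.

The set $S$ has measure zero, and $\{t<0\}\setminus S$ is connected. Indeed, any of its points with $y\notin\pi\Z$ can be moved in the $x$-direction to one of the planes $x=\pm2\pi$, and then into $\{t<-2\}$. By Lemma \ref{lem:runge}, for every $\eps>0$ there is a real finite sum $P$ of modes $e^{ik\cdot(x,y)-|k|t}$ with $|P-C_0t|\le\eps$ on $S\cup\{t=0\}$.

Since $|P|\le\eps$ at $t=0$, all its coefficients are at most $\eps$ in modulus. We discard the modes with $|k|\le3$, which changes $P$ by $O(\eps)$ for $t\ge-2$. Then $|P|\le C\eps e^{-2t}$ for $t\ge0$, with $C$ independent of $\eps$: use the maximum principle for $t\le1$, and sum the bounds on the coefficients for $t\ge1$. We fix $\eps$ so small that $v_0+P<0$ on $S$ and $|P|\le e^{-2t}/160$ for $t\ge0$.

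Finally, let
\[
v_1=v_0+P-e^{-L(t+3/2)}\cos Lx .
\]
As $L\to\infty$, the last term is $o(1)e^{-2t}$ uniformly for $t\ge-1$. It is negative on $\Sigma\cap\{t\le-1\}$, and at most $-e^{-Lt/4}$ on $\Sigma\cap\{t\le-2\}$. Since $v_0+P$ has finitely many modes, all three properties hold for $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:turn}]
\textbf{Step 1. A chain of modes.} For even $k$, $0\le k\le N$, let $\gamma_k=(1+k^2/N^2)^{1/2}$. For $k\ge2$ we have $\gamma_k-\gamma_{k-2}\ge N^{-2}$, and we set
\[
\tau_k=(N-k+2)N^3,\qquad I_k=\big[\tau_k-N^3/2,\ \tau_k+N^3/2\big].
\]
Define
\[
A_N(t)=e^{-\sqrt2t},\qquad A_{k-2}(t)=A_k(t)\,e^{(\gamma_k-\gamma_{k-2})(t-\tau_k)},\qquad A(x,t)=\sum_kA_k(t)\cos\frac{kx}N .
\]
Each $A_k$ is a positive multiple of $e^{-\gamma_kt}$, so that
\[
v=A(x,t)\sin y+R
\]
is harmonic. Note that $A$ is even and $\pi N$-periodic in $x$.

We call \emph{dominant} the indices $k$ and $k-2$ for $t\in I_k$, the index $k$ between $I_{k+2}$ and $I_k$, the index $N$ before $I_N$, and the index $0$ after $I_2$. The ratio $A_{k-2}/A_k$ is at most $e^{-N/2}$ before $I_k$ and at least $e^{N/2}$ after it. So the sum of the non-dominant $A_k$ is at most $Ce^{-N/2}$ times the sum of the dominant ones.

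\textbf{Step 2. The separating surface.} Let $t_*=\min I_2$. Let $\xi(t)$ be continuous, with
\[
\xi=\pi(1+t)^+\ \text{ for }t\le0,\qquad\xi=\frac{\pi N}{k-1}\ \text{ on }I_k\ \ (k\ge4),\qquad\xi=\frac{\pi N}2+t-t_*\ \text{ for }t\ge t_*,
\]
and affine on the remaining intervals. For $0\le t\le t_*$, every dominant index satisfies $2\pi/3\le k\xi/N\le4\pi/3$. Hence, for $N$ large,
\begin{equation}\label{eq:A}
A(\xi(t),t)\le-\tfrac14e^{-\sqrt2t}\quad\text{for }0\le t\le t_*,\qquad\qquad A(0,t)\ge e^{-\sqrt2t}\quad\text{for all }t .
\end{equation}
Consider
\[
O=\bigcup_{j\in\Z}\big\{\xi(t)\varphi(y)<x-2\pi Nj<\pi N-\xi(t)\varphi(y)\big\}.
\]
We claim that $v<0$ on $\partial O$.

For $t\le0$ we have $\partial O\subset\Sigma$, because $\pi N\equiv4\pi\pmod{8\pi}$. There $|v-v_1|\le Ce^{-N/2}e^{-\sqrt2t}$, and the claim follows from Lemma \ref{lem:sheet}. For $t\ge0$, a point of $\partial O$ satisfies one of the following:
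\begin{itemize}
\item $\sin y=0$;
\item $\sin y<0$ and $x\in\pi N\Z$;
\item $\sin y>0$, $t\le t_*$ and $x\in\pm\xi(t)+\pi N\Z$.
\end{itemize}
In each case $v<0$, by \eqref{eq:sign} and \eqref{eq:A}.

\textbf{Step 3. The height.} Set $H=1$ on $\{v<0\}$, $H=0$ on $\{v>0\}\cap O$, and $H=2$ on $\{v>0\}\setminus O$. By Step 2, this is a height for $v$.

For $t\le-N^2$ we have $v=-\kappa e^{-Lt}(\cos Lx+O(e^{-N^2}))$. There are $LN$ positive layers in the period $0<x<2\pi N$, and exactly the first half of them lie in $O$. The corresponding word is $Z_{LN}$.

For $t\ge2N^4$ we have $v=A_0(t)(\sin y+O(e^{-N^2}))$. Here $O$ contains the slabs where $\varphi=-1$ and misses those where $\varphi=1$. Thus the positive layers have heights $0$ and $2$ in turn, and the word over $0<y<2\pi N$ is $E_{N/2}$.

It remains to apply Lemma \ref{lem:ends} to the triple generated by $v(Nx,Ny,Nt)$.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

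Let $L$ be as in Proposition \ref{prop:turn}, and let $N\equiv4\pmod 8$ be large. Proposition \ref{prop:gain}, with $\delta=1/(8L)$ and $M=LN$, provides a word $W$ of length at most $N/4$. Together with Propositions \ref{prop:rewrite} and \ref{prop:turn}, this gives
\begin{equation}\label{eq:cycle}
E_r\trans W\trans Z_{LN}\trans E_{N/2}\qquad\text{for some }1\le r\le N/4 .
\end{equation}
For $\lambda>0$ let $P_\lambda(\bx)=U_{E_1}(\lambda\bx/2)$. This triple is generated by $e^{-\lambda t}\sin\lambda x$, and $U_{E_r}=P_{2r}$. Thus \eqref{eq:cycle} joins a copy of $P_{2r}$ to a copy of $P_N$, and it at least doubles the frequency.

The amplitude cannot grow much along this transition. In the notation of Definition \ref{def:transition}, let $\mu=\sup_{t\ge0}u_i<\infty$. Let $G(t)=Tt-t^2/2$ on $[0,T]$ and $G=T^2/2$ for $t\ge T$. The function $u_i-\mu\|V\|_\infty G$ is bounded and subharmonic in $\{t>0\}$, so it does not exceed its supremum on the boundary. Since $\|V\|_\infty T^2\le1$ for $N$ large, we deduce that
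\begin{equation}\label{eq:amplitude}
\sup_{t\ge0}u_i\le2\sup_{t=0}u_i .
\end{equation}

Now fix a large $j_0$. For $j\ge j_0$ let $N_j=8j^4+4$, and let $r_j$ be given by \eqref{eq:cycle} with $N=N_j$. Define
\[
\lambda_{j_0}=1,\qquad\lambda_{j+1}=\frac{N_j}{2r_j}\lambda_j,\qquad\text{so that}\qquad2^{j-j_0}\le\lambda_j\le e^{Cj\ln j}.
\]
We compose the $j$-th transition with the dilation $\bx\mapsto\lambda_j\bx/(2r_j)$. It then joins a copy of $P_{\lambda_j}$ to a copy of $P_{\lambda_{j+1}}$, across a slab of thickness at most $N_j^C/\lambda_j$. Its potential satisfies
\begin{equation}\label{eq:Vj}
\|V_j\|_{C^k}\le C_k\lambda_j^{k+2}e^{-c\sqrt{N_j}}\le C_k\exp\big(C(k+2)j\ln j-cj^2\big),
\end{equation}
with constants independent of $j_0$. After it we leave a \emph{resting slab} of thickness $N_j/\lambda_{j+1}$, filled by the copy of $P_{\lambda_{j+1}}$. Then we attach the next transition, moved and normalized so that it starts from that copy.

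Let $t_j$ be the level at which the $j$-th transition begins. The thicknesses are summable, so after a translation $t_j\uparrow0$. For $t\le t_{j_0}$ we keep the initial plane wave. We have obtained $V$ and $U\in\Scal_V(\{t<0\})$, and we extend both by zero to $\{t\ge0\}$. By \eqref{eq:Vj}, all derivatives of $V$ tend to zero uniformly as $t\uparrow0$. Hence $V\in C^\infty(\R^3)$, and $\|V\|_{C^m}\le\eps$ if $j_0$ is large.

Let $\mu_j=\max_i\sup_{t=t_j}u_i$. By \eqref{eq:amplitude} and the decay in the resting slab,
\[
u_i\le2\mu_j\quad\text{for }t_j\le t\le t_{j+1},\qquad\qquad\mu_{j+1}\le2e^{-N_j}\mu_j .
\]
For $t_j\le t\le t_{j+1}$ we thus have $|U|=O(e^{-j^4})$, while $|t|\ge1/\lambda_{j+2}\ge e^{-Cj\ln j}$. This proves assertion (2).

To verify \eqref{eq:S} across $\{t=0\}$, multiply a nonnegative test function by a cut-off which vanishes for $|t|\le\rho$ and equals $1$ for $|t|\ge2\rho$. The error in the distributional inequalities is $O(\rho^{-1}\sup_{|t|\le2\rho}|U|)$, which tends to zero by (2). Lemma \ref{lem:removable} then shows that $U\in H^1_\loc$, so $U\in\Scal_V(\R^3)$. Assertion (1) holds by construction. The same cut-off argument applies to the reflected function of Remark \ref{rem:reflection}.

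Finally, in the $j$-th resting slab the nodal set consists of parallel planes at distance $\pi/\lambda_{j+1}$, orthogonal to the slab. Their area inside a fixed ball centered on $\{t=0\}$ is at least $cN_j$, for $j$ large. This gives (3) and completes the proof of the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
If some $\alpha_{ijk}$ is nonzero, Theorem \ref{thm:main} contradicts all three statements. If all of them vanish, let $c_1=1$ and $c_j=a_{j1}/a_{1j}$ for $j>1$. The functions $u_j/c_j$ solve \eqref{eq:S} with the coefficients $a_{ij}c_j$, which are symmetric. The three statements then follow from the results of \cite{TT} recalled in the introduction.
\end{proof}

\appendix

\section{Removable sets and harmonic approximation}

We record two classical facts, in the form in which they were used above.

\begin{lemma}\label{lem:removable}
Let $Z\subset\R^3$ be closed and contained in countably many smooth curves. Let $V$ be smooth and $f$ continuous in $\R^3$, with $-\Delta f\le Vf$ outside $Z$. Then the inequality holds in $\R^3$, and $f\in H^1_\loc(\R^3)$.
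\end{lemma}

\begin{proof}
In a ball, let $f_1\in C^1$ solve $\Delta f_1=Vf$. Then $f+f_1$ is continuous, and subharmonic outside $Z$. A countable union of smooth curves in $\R^3$ is polar, and closed polar sets are removable for locally bounded subharmonic functions \cite[Ch.~5]{AG}. Hence $f+f_1$ is subharmonic in the ball. It belongs to $H^1_\loc$ by Caccioppoli's inequality, applied to its mollifications.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $\mathbb T$ be a flat two-dimensional torus. Let $S\subset\mathbb T\times[-2,0]$ be compact, of measure zero, and such that $\{t<0\}\setminus S$ is connected. Then the linear combinations of the functions $e^{ik\cdot X-|k|t}$, where $X\in\mathbb T$ and $k$ runs over the frequencies of $\mathbb T$, are dense in $C(S\cup\{t=0\})$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure on $S\cup\{t=0\}$ that annihilates all these functions. By the Hahn--Banach theorem, it suffices to show that $\mu=0$. The locally integrable function
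\[
G(X,t)=\frac1{|\mathbb T|}\Big(\sum_{k\ne0}\frac{e^{ik\cdot X-|k||t|}}{2|k|}-t^+\Big)
\]
is a fundamental solution of $-\Delta$ in $\mathbb T\times\R$. By assumption, $G*\mu=0$ for $t<-2$. Being harmonic in the connected set $\{t<0\}\setminus S$, the function $G*\mu$ vanishes there, and hence almost everywhere in $\{t<0\}$. So $\mu=-\Delta(G*\mu)$ is supported in $\{t=0\}$. All its Fourier coefficients vanish, and therefore $\mu=0$.
\end{proof}

\end{document}
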